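\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}

\begin{document}
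\title[Adic constancy of log canonical thresholds]{Adic constancy and limits of log canonical thresholds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\fm$-adic constancy theorem of Koll\'ar and de Fernex--Ein--Musta\c{t}\u{a} for log canonical thresholds holds in every $F$-finite regular local ring. The proof uses neither resolution of singularities nor vanishing theorems. We also show that the thresholds in a fixed dimension and characteristic form a closed set, whose limits from above come from regular local rings of smaller dimension, and that the ascending chain condition holds along sequences whose characteristics tend to infinity.
\end{abstract}
\maketitle

\section{Introduction}

The log canonical threshold is one of the basic measures of a singularity. In characteristic zero a great deal is known about its possible values. On smooth varieties of dimension $n$ they form a closed set, whose limits from above are the thresholds in dimension $n-1$ \cite{dFM,Kol08}. They also satisfy Shokurov's ascending chain condition \cite{dFEM,HMX}. The central step in the smooth case is an $\fm$-adic constancy theorem: if the threshold is computed by a divisor centered at a point, then terms of high order at that point do not affect it. Koll\'ar \cite{Kol08} proved this with the minimal model program. De Fernex, Ein and Musta\c{t}\u{a} \cite[Theorem 1.4]{dFEM} then gave a sharper form using log resolutions and the connectedness theorem.

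In characteristic $p>0$, resolution of singularities is available up to dimension three \cite{CP}, and the vanishing theorem behind connectedness fails. It is therefore natural to ask whether these statements survive. In this paper we show that the constancy theorem does, in every dimension and every characteristic. We begin with its simplest form.

\vskip 6pt
\noindent{\bf Corollary \ref{cor.Kollar}.} {\it Let $x$ be a closed point of a smooth variety $X$ over a perfect field of characteristic $p>0$, and let $0\neq f\in\fm_x$. Suppose that $\lct_x(f)$ is computed by a divisor $E$ with center $x$. If $g-f\in\fm_x^l$ and $l\cdot\ord_E(\fm_x)>\ord_E(f)$, then $\lct_x(g)=\lct_x(f)$.}
\vskip 6pt

The full statement allows arbitrary ideals, arbitrary centers and imperfect residue fields. Its second case does not assume that any divisor computes the threshold.

\vskip 6pt
\noindent{\bf Theorem \ref{thm.Main}.} {\it Let $(R,\fm)$ be an $F$-finite regular local ring of characteristic $p>0$, and let $0\ne\fa\subseteq\fm$ be an ideal. Suppose that either
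\begin{itemize}
\item[(i)] a divisorial valuation $v$ computes $\lct(\fa)$, and $\fq=\{h\in R\mid v(h)>v(\fa)\}$, or
\item[(ii)] $\lct(\fa+I^d)=\lct(\fa)$ for an ideal $I\subseteq\fm$ and an integer $d\geq1$, and $\fq=I^{d+1}$.
\end{itemize}
Then $\lct(\fb)=\lct(\fa)$ for every ideal $\fb$ with $\fb+\fq=\fa+\fq$.}
\vskip 6pt

The proof rests on the subadditivity of the codimensions of contact loci of arcs, Proposition \ref{prop.Collide}. To prove it, we impose two contact conditions at distinct points of a polynomial curve and let the points collide. This device is familiar from factorization structures \cite{BD,KV}. In characteristic zero, related convexity properties of thresholds were obtained from multiplier ideals by Xu--Zhuang \cite{XZ} and Blum--Liu--Qi \cite{BLQ}.

We next turn to limits. For $p$ a prime or zero, let $\cT_n(p)$ be the set of thresholds of proper ideals in $k[[x_1,\dots,x_n]]$, where $k$ ranges over the algebraically closed fields of characteristic $p$. It contains all finite thresholds at closed points of smooth $n$-folds over these fields.

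\vskip 6pt
\noindent{\bf Theorem \ref{thm.Limits}.} {\it Let $p>0$ and $n\geq1$.
\begin{itemize}
\item[(i)] The set $\cT_n(p)$ is closed.
\item[(ii)] If $\lambda>0$ is the limit of a strictly decreasing sequence in $\cT_n(p)$, then $\lambda$ is the threshold of an ideal of finite colength in an $F$-finite regular local ring of characteristic $p$ and dimension at most $n-1$.
\item[(iii)] Every element of $\cT_{n-1}(p)$ is the limit of a strictly decreasing sequence in $\cT_n(p)$.
\end{itemize}}
\vskip 6pt

When the characteristic grows we also control limits from below.

\vskip 6pt
\noindent{\bf Theorem \ref{thm.LargeP}.} {\it Suppose that $\lambda_i\in\cT_n(p_i)$, where the primes $p_i$ tend to infinity, and that $\lambda_i\to\lambda$. Then $\lambda\in\cT_n(0)$, and $\lambda_i\geq\lambda$ for all but finitely many $i$. If $\lambda_i\neq\lambda$ for infinitely many $i$, then $\lambda\in\cT_{n-1}(0)$.}
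\vskip 6pt

The closest earlier work in positive characteristic is that of Zhu \cite{Zhu}, who extended the dictionary of \cite{ELM} between cylinders and divisors. We rely on his theorem. Ishii \cite{Ish18,Ish24} transferred statements about thresholds from characteristic zero by lifting ideals, for special classes of pairs and in low dimension. For $F$-pure thresholds, which are different invariants, the ascending chain condition and accumulation points were studied by Sato \cite{Sat21,Sat20}. Our limit arguments use the ultraproduct construction of \cite{dFM}.

\begin{remark}
We do not prove the ascending chain condition in a fixed positive characteristic. Also, the ring in Theorem \ref{thm.Limits}(ii) can have an imperfect residue field, and we do not show that $\lambda$ lies in $\cT_{n-1}(p)$ itself. See Section \ref{sec.Questions}.
\end{remark}

\section{Background and notation}

Unless stated otherwise, $(R,\fm,\kappa)$ is an $F$-finite regular local ring of characteristic $p>0$ and dimension $n\geq1$, with fraction field $K$. Such a ring is excellent \cite{Kun76}. Modules of differentials are taken over $\mathbb F_p$.

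\subsection{$p$-bases}
A \emph{$p$-basis} of $R$ is a sequence $z_1,\dots,z_r$ whose monomials with all exponents less than $p$ form a basis of $R$ over $R^p$. Frobenius is flat on $R$ \cite{Kun69}. So by Nakayama's lemma, a regular system of parameters together with lifts of a $p$-basis of $\kappa$ is a $p$-basis of $R$. A $p$-basis of $R$ is also one of every localization. Hence $dz_1,\dots,dz_r$ is a basis of $\Omega_K$, and
\begin{equation}\label{eq.Kunz}
r=\hgt\fp+\dim\Omega_{\kappa(\fp)}\qquad\text{for every }\fp\in\Spec R.
\end{equation}

\begin{lemma}\label{lem.Lift}
Let $N$ be a nilpotent ideal in an $\mathbb F_p$-algebra $B$, and let $\bar\varphi:R\to B/N$ be a ring map. For any lifts $b_j$ of $\bar\varphi(z_j)$, there is a unique lift $\varphi:R\to B$ with $\varphi(z_j)=b_j$. The same holds if $B$ is $N$-adically complete.
\end{lemma}
\begin{proof}
Choose $q=p^e$ with $N^q=0$. Then $\varphi(h^q)$ must be the $q$th power of any lift of $\bar\varphi(h)$, and this defines a ring map on $R^q$. Now use $R=R^q[Z_1,\dots,Z_r]/(Z_j^q-z_j^q)$. The complete case follows by passing to the limit.
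\end{proof}

\subsection{Definitions of log discrepancies and thresholds}
Let $v$ be a nontrivial real valuation of $K$ with discrete value group, nonnegative on $R$. Let $V$ be its valuation ring and $\fp$ its center. By Abhyankar's inequality, the residue field of $V$ has transcendence degree at most $\hgt\fp-1$ over $\kappa(\fp)$. We call $v$ \emph{divisorial} if equality holds. We do not normalize $v$, so positive multiples of divisorial valuations are divisorial.

If $v$ is divisorial, then $V$ is essentially of finite type over $R$ \cite[Theorem 9.3.2]{HS}. It is therefore $F$-finite, and it has a $p$-basis $t,u_2,\dots,u_r$ with $t$ a uniformizer.

\begin{definition}
The \emph{log discrepancy} of $v$ is $A(v)=v(h)$, where
\begin{equation}\label{eq.A}
dz_1\wedge\dots\wedge dz_r=h\cdot\frac{dt}{t}\wedge du_2\wedge\dots\wedge du_r.
\end{equation}
The \emph{log canonical threshold} of an ideal $\fa$ is
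\[
\lct(\fa)=\inf\{A(v)\mid v\text{ divisorial},\ v(\fa)\geq1\}.
\]
We say that $v$ \emph{computes} it if $v(\fa)>0$ and $A(v)=\lct(\fa)\,v(\fa)$.
\end{definition}

Changing the $p$-bases multiplies $h$ by a unit of $V$. On a smooth variety $X$ over a perfect field, $A(\ord_E)=1+\ord_E K_{Y/X}$, so we recover the usual threshold. Note that $\lct(0)=0$, that $\lct(R)=\infty$, and that $\lct(\fa R_\fp)\geq\lct(\fa)$ for every prime $\fp$. We also have $A(\ord_\fm)=n$, whence $\lct(\fm^d)\leq n/d$.

\subsection{Contact loci}
Let $k$ be algebraically closed. A \emph{cylinder} in the arc space of $\bA^n_k$ is the preimage of a constructible subset of some jet space $(k[t]/t^l)^n$, and its codimension is measured there. For an irreducible closed cylinder $C$, write $\ord_C$ for the order of vanishing along its generic arc.

\begin{theorem}[{\cite[Theorem A]{Zhu}}]\label{thm.Zhu}
Let $C$ be an irreducible closed cylinder that does not dominate $\bA^n_k$. Then $\ord_C=q\ord_E$ for a divisor $E$ over $\bA^n_k$ and an integer $q\geq1$, and $\codim C\geq qA(\ord_E)$. Conversely, for every $E$ and $q$ there is such a cylinder with $\ord_C=q\ord_E$ and $\codim C=qA(\ord_E)$.
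\end{theorem}

\subsection{Integral closure}
Let $I$ be a nonzero proper ideal in a Noetherian domain $B$. We use the following standard facts, from Chapters 1, 5, 6 and 10 of \cite{HS} respectively.
\begin{itemize}
\item[(I1)] Integral closure commutes with localization. If $B\to B'$ is faithfully flat, then $\overline{IB'}\cap B=\overline I$.
\item[(I2)] If $B$ is $\mathbb N$-graded and $I$ is homogeneous, then $\overline I$ is homogeneous.
\item[(I3)] If $(B,\fn)$ is local, then $\overline I=\bigcap_M\overline{I+\fn^M}$.
\item[(I4)] There are finitely many discrete valuations $u$, nonnegative on $B$ and positive on $I$, such that $h\in\overline{I^i}$ if and only if $u(h)\geq i\,u(I)$ for each of them. These are the \emph{Rees valuations} of $I$.
\end{itemize}

\section{Computing thresholds by integral closure}

Without a log resolution, it is not obvious how thresholds behave under completion, truncation or localization. In this section we approximate them by invariants for which this is easy to see.

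We first need a way to recognize divisorial valuations. The lattice of logarithmic forms used below appears in Temkin's work \cite{Tem}. The use of the $p$-degree of the residue field follows Datta and Smith \cite{DS}. See also \cite{Can} for log discrepancies of general valuations in characteristic $p$.

\begin{lemma}\label{lem.Divisorial}
Let $L\supseteq K$ be a field with a discrete real valuation $w$ that is nonnegative on $R$ and nontrivial on $K$. Let $D_1,\dots,D_r:K\to L$ be derivations with $w(D_ih)\geq w(h)$ for all $h\in K$, and suppose that $\Delta=\det(D_iz_j)\neq0$. Then $v=w|_K$ is divisorial and $A(v)\leq w(\Delta)$.
\end{lemma}
\begin{proof}
Let $V$ be the valuation ring of $v$, with uniformizer $t$, residue field $\kappa_V$ and center $\fp$. Let $\Lambda\subseteq\Omega_K$ be the $V$-module generated by the forms $dh/h$ for $h\in K^\times$. Equivalently, $\Lambda$ is generated by $dt/t$ and the $du$ for $u\in V$.

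If $dh/h=\sum_jc_j\,dz_j$, then $D_ih/h=\sum_jc_jD_iz_j$. Cramer's rule gives $w(c_j)\geq-w(\Delta)$. Thus $\Lambda$ is finitely generated. It contains the $dz_j$, so it is free of rank $r$.

The $\kappa_V$-vector space $\Lambda/(t\Lambda+V\,dt/t)$ therefore has dimension at least $r-1$. Since $d(tu)\in t\Lambda$ for $u\in V$, the map $u\mapsto du$ induces a derivation from $\kappa_V$ to this space, and its image spans. Hence $\dim\Omega_{\kappa_V}\geq r-1$.

Let $\delta$ be the transcendence degree of $\kappa_V$ over $\kappa(\fp)$. Every finitely generated subextension $\kappa'$ satisfies $\dim\Omega_{\kappa'}\leq\delta+\dim\Omega_{\kappa(\fp)}$. Passing to the limit, so does $\kappa_V$. By \eqref{eq.Kunz} we obtain $r-1\leq\delta+r-\hgt\fp$, and so $v$ is divisorial.

Finally, evaluate \eqref{eq.A} on $D_1,\dots,D_r$. The result expresses $\Delta$ as $h$ times a determinant whose entries have nonnegative value. Thus $w(\Delta)\geq v(h)=A(v)$.
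\end{proof}

We now introduce jets in $r$ variables $y=(y_1,\dots,y_r)$. For $d\geq1$, consider the polynomial ring
\[
B_d=R[\xi_{j,\sigma}\mid 1\leq j\leq r,\ \sigma\in\mathbb N^r,\ 1\leq|\sigma|\leq d].
\]
By Lemma \ref{lem.Lift}, the inclusion $R\subseteq B_d$ has a unique lift
\begin{equation}\label{eq.theta}
\theta:R\to B_d[y]/(y)^{d+1},\qquad \theta(z_j)=z_j+\sum_\sigma\xi_{j,\sigma}y^\sigma.
\end{equation}
For an ideal $\fa\subseteq R$, let $\fa_d\subseteq B_d$ be generated by the coefficients of all $\theta(f)$ with $f\in\fa$. It is enough to let $f$ run over generators. By uniqueness, $\fa_d$ is homogeneous for the grading $\deg\xi_{j,\sigma}=|\sigma|$, and its part of degree zero is $\fa$. Let $J\in B_d$ be the determinant of the $r\times r$ matrix $(\xi_{j,\sigma})_{|\sigma|=1}$, and set
\[
\nu_d(\fa)=\sup\bigl\{\,i/j\ \big|\ i\geq0,\ j\geq1,\ J^j\in\overline{\fa_d^{\,i}}\,\bigr\}.
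\]
If $0\neq\fa\subseteq\fm$, then (I4) shows that $\nu_d(\fa)$ is the minimum of $u(J)/u(\fa_d)$ over the Rees valuations of $\fa_d$. It also shows that $J^j\in\overline{\fa_d^{\,i}}$ exactly when $i/j\leq\nu_d(\fa)$.

\begin{proposition}\label{prop.Approx}
Let $0\ne\fa\subseteq\fm$.
\begin{itemize}
\item[(i)] If $g\in R$ and $gJ^j\in\overline{\fa_d^{\,i}}$, then $v(g)+jA(v)\geq i\,v(\fa)$ for every divisorial $v$.
\item[(ii)] We have $\nu_d(\fa)\leq\lct(\fa)\leq\nu_d(\fa)+r/(d+1)$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), let $t,u_2,\dots,u_r$ be a $p$-basis of the valuation ring $V$ as in \eqref{eq.A}. Lemma \ref{lem.Lift} gives a lift of the identity
\[
\psi:V\to V[y]/(y)^{d+1},\qquad \psi(t)=t(1+y_1),\quad\psi(u_l)=u_l+y_l.
\]
Define an $R$-algebra map $\rho:B_d\to V$ by sending $\xi_{j,\sigma}$ to the coefficient of $y^\sigma$ in $\psi(z_j)$. By uniqueness, $\rho$ carries $\theta$ to $\psi|_R$. Since $\psi(t)$ is a multiple of $t$, we have $v(\rho(\fa_d))\geq v(\fa)$. Moreover $\rho(J)$ is, up to sign, the element $h$ in \eqref{eq.A}. Applying $\rho$ to an equation of integral dependence proves (i). The case $g=1$ gives the first inequality in (ii).

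For the second inequality, choose a Rees valuation $u$ of $\fa_d$ with $u(J)=\nu_d(\fa)\,u(\fa_d)$, and let $U$ be its valuation ring. The formula \eqref{eq.theta} also defines a lift $\widetilde\theta:R\to U[[y]]$ of the inclusion $R\subseteq U$. This lift is injective, and it agrees with $\theta$ modulo $(y)^{d+1}$. Put $\varepsilon=u(\fa_d)/(d+1)$ and
\[
w\Bigl(\sum c_\sigma y^\sigma\Bigr)=\min_\sigma\bigl(u(c_\sigma)+\varepsilon|\sigma|\bigr).
\]
The associated graded ring of $w$ is a polynomial ring over a field. Thus $w$ extends to a discrete valuation of the fraction field $L$ of $U[[y]]$. We regard $K$ as a subfield of $L$ through $\widetilde\theta$.

For $f\in\fa$, the coefficients of $\widetilde\theta(f)$ with $|\sigma|\leq d$ lie in $\fa_d$. For the others, $\varepsilon|\sigma|\geq u(\fa_d)$. Hence $w(\fa)\geq u(\fa_d)>0$.

The derivations $D_i=y_i\,\partial/\partial y_i$ do not decrease $w$ on $U[[y]]$, and hence do not decrease it on $L$. The determinant $\Delta=\det(D_i\widetilde\theta(z_j))$ is $y_1\cdots y_r$ times a series with constant term $J$. So $w(\Delta)\leq r\varepsilon+u(J)$. By Lemma \ref{lem.Divisorial}, $v=w|_K$ is divisorial and
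\[
\frac{A(v)}{v(\fa)}\leq\frac{u(J)+r\varepsilon}{u(\fa_d)}=\nu_d(\fa)+\frac r{d+1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.Basic}
Let $\fa\subseteq\fm$ be an ideal.
\begin{itemize}
\item[(i)] Let $R\to S$ be a flat local map of $F$-finite regular local rings that sends a $p$-basis to a $p$-basis, for example the completion. Then $\lct(\fa S)=\lct(\fa)$.
\item[(ii)] We have $\lim_{M\to\infty}\lct(\fa+\fm^M)=\lct(\fa)$.
\item[(iii)] If $\fa\neq0$ and $\lct(\fa R_\fp)>\lct(\fa)$ for every prime $\fp\neq\fm$, then $\lct(\fa+\fm^M)=\lct(\fa)$ for some $M$.
\end{itemize}
\end{corollary}
\begin{proof}
Parts (i) and (ii) are clear for $\fa=0$, so assume $\fa\neq0$.

In (i), the jet ring of $S$ is $B_d\otimes_RS$, and $(\fa S)_d$ is the extension of $\fa_d$. By (I1) we have $\nu_d(\fa S)=\nu_d(\fa)$. Now let $d\to\infty$.

For (ii), fix $d$ and a fraction $i/j>\nu_d(\fa)$. By (I2), $(\overline{\fa_d^{\,i}}:J^j)$ is a proper homogeneous ideal. It therefore lies in the maximal ideal $\fn=\fm B_d+(\xi)$. By (I1) and (I3), $J^j$ is not integral over $\fa_d^{\,i}+\fn^M$ for some $M$. Since $\theta(\fm)\subseteq\fm B_d+(y)$, we have $(\fm^{M+d})_d\subseteq\fm^MB_d$. It follows that $\nu_d(\fa+\fm^{M+d})<i/j$, and so
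\[
\lct(\fa)\leq\lct(\fa+\fm^{M+d})<i/j+r/(d+1).
\]
Let $i/j$ decrease to $\nu_d(\fa)\leq\lct(\fa)$, and then let $d\to\infty$.

For (iii), write $\lambda=\lct(\fa)$ and fix $\fp\neq\fm$. We claim that there are $g\in R\setminus\fp$ and a fraction $i/j>\lambda$ such that
\begin{equation}\label{eq.local}
v(g)+jA(v)\geq i\,v(\fa)\qquad\text{for every divisorial valuation $v$ over $R$}.
\end{equation}
If $\fa\not\subseteq\fp$, take $g=f^i$ with $f\in\fa\setminus\fp$. Otherwise, Proposition \ref{prop.Approx}(ii) gives $d$ with $\nu_d(\fa R_\fp)>\lambda$. By (I1), we have $gJ^j\in\overline{\fa_d^{\,i}}$ for suitable $g\notin\fp$ and $i/j>\lambda$. The claim follows from Proposition \ref{prop.Approx}(i).

The punctured spectrum is quasi-compact, so finitely many of these elements $g$ generate an ideal containing a power of $\fm$. Choose $\lambda'>\lambda$ smaller than the corresponding fractions $i/j$. If $v(\fa)=1$ and $A(v)\leq\lambda'$, then \eqref{eq.local} bounds each $v(g)$ below by a positive constant. Hence $v(\fm)\geq1/M$ for some $M$ independent of $v$. These valuations satisfy $v(\fa+\fm^M)=1$, and the infimum of their log discrepancies is $\lambda$.
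\end{proof}

\section{Convexity for pairs of ideals}

For ideals $\fa,\fb\subseteq\fm$ and rational numbers $\alpha,\beta\geq0$, define
\[
\Phi_{\fa,\fb}(\alpha,\beta)=\inf\{A(v)\mid v\text{ divisorial},\ v(\fa)\geq\alpha,\ v(\fb)\geq\beta\}.
\]
This function is homogeneous of degree one and nondecreasing in each variable. Directly from the definitions, for positive integers $\alpha$ and $\beta$,
\begin{equation}\label{eq.Phi}
\begin{gathered}
\Phi_{\fa,\fb}(\alpha,\beta)=\alpha\beta\lct(\fa^\beta+\fb^\alpha),\\
\Phi_{\fa,\fb}(\alpha,0)=\alpha\lct(\fa),\qquad \Phi_{\fa,\fb}(0,\beta)=\beta\lct(\fb).
\end{gathered}
\end{equation}
Our goal is to show that it is convex.

We begin with polynomials. Let $k$ be algebraically closed, and let $\fa,\fb\subseteq k[x_1,\dots,x_n]$ be primary to the ideal of the origin. For $(\alpha,\beta)\in\mathbb N^2\setminus\{0\}$, let $c(\alpha,\beta)$ be the codimension of the closed cylinder
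\[
\{\gamma\mid \ord_t\gamma^*\fa\geq\alpha,\ \ord_t\gamma^*\fb\geq\beta\}.
\]
All arcs in this cylinder pass through the origin.

\begin{lemma}\label{lem.Jets}
We have
\[
\Phi_{\fa,\fb}(\alpha,\beta)=\inf_N\frac{c(N\alpha,N\beta)}N=\lim_{N\to\infty}\frac{c(N\alpha,N\beta)}N.
\]
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm.Zhu} to a component of smallest codimension. This gives $N\Phi_{\fa,\fb}(\alpha,\beta)\leq c(N\alpha,N\beta)$. Conversely, suppose that $v=s\ord_E$ satisfies $v(\fa)\geq\alpha$ and $v(\fb)\geq\beta$. The cylinder attached to $E$ and $q=\lceil Ns\rceil$ shows that $c(N\alpha,N\beta)\leq NA(v)+A(\ord_E)$.
\end{proof}

\begin{proposition}\label{prop.Collide}
We have $c(\alpha+\alpha',\beta+\beta')\leq c(\alpha,\beta)+c(\alpha',\beta')$.
\end{proposition}
\begin{proof}
Put $l=\max(\alpha,\beta)$ and $l'=\max(\alpha',\beta')$. The two cylinders on the right come from closed subsets of $(k[t]/t^l)^n$ and $(k[t]/t^{l'})^n$. Choose irreducible components $C$ and $C'$ of these subsets, of maximal dimension.

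Both components contain $0$. Indeed, $C$ is stable under the connected group of substitutions $t\mapsto\mu t$ with $\mu\in k^\times$. Since $C$ is closed, together with $\gamma$ it contains the constant jet $\gamma(0)$, which is the origin. The same argument applies to $C'$.

Let $P\cong\bA^{n(l+l')}$ be the space of $n$-tuples of polynomials in $t$ of degree less than $l+l'$. Let $Z\subseteq P\times\bA^1$ be the set of pairs $(\gamma,s)$ such that
\[
t^\alpha(t-s)^{\alpha'}\mid f(\gamma)\ \text{ for all }f\in\fa,\qquad
t^\beta(t-s)^{\beta'}\mid g(\gamma)\ \text{ for all }g\in\fb.
\]
The remainder on division by a monic polynomial depends polynomially on the coefficients, so $Z$ is closed. Its fiber $Z_0$ over $s=0$ has codimension $c(\alpha+\alpha',\beta+\beta')$ in $P$.

By the Chinese remainder theorem, the Taylor expansions at $t=0$ and $t=s$ define an isomorphism
\[
P\times\mathbb G_m\xrightarrow{\ \sim\ }(k[t]/t^l)^n\times(k[t]/t^{l'})^n\times\mathbb G_m.
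\]
The preimage of $C\times C'\times\mathbb G_m$ lies in $Z$. Let $W$ be its closure in $P\times\bA^1$. Then $W$ is irreducible of dimension $\dim C+\dim C'+1$.

Since $W$ contains $\{0\}\times\mathbb G_m$, it meets the divisor $s=0$. By the principal ideal theorem, this intersection has dimension $\dim C+\dim C'$. It is contained in $Z_0$, and so
\[
\codim Z_0\leq(nl-\dim C)+(nl'-\dim C')=c(\alpha,\beta)+c(\alpha',\beta').\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.Convex}
For any ideals $\fa,\fb\subseteq\fm$ in an $F$-finite regular local ring, the function $\Phi_{\fa,\fb}$ is subadditive, and hence convex, on $\mathbb Q_{\geq0}^2$.
\end{theorem}
\begin{proof}
By homogeneity it is enough to consider nonzero integral arguments. Take a $p$-basis $x_1,\dots,x_n,u_1,\dots,u_{r-n}$ of $R$, where the $x_i$ generate $\fm$ and the $u_j$ lift a $p$-basis $\bar u_j$ of $\kappa$. Let $k$ be an algebraic closure of $\kappa$, and let
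\[
S=k[[X_1,\dots,X_n,Y_1,\dots,Y_{r-n}]],
\]
with maximal ideal $\fn$. By Lemma \ref{lem.Lift}, the map $R\to k$ lifts to a local map $R\to S$ with $x_i\mapsto X_i$ and $u_j\mapsto\bar u_j+Y_j$. This map is flat by the local criterion, since the $x_i$ go to a regular sequence. It sends our $p$-basis to a $p$-basis, since $\bar u_j\in S^p$. By \eqref{eq.Phi} and Corollary \ref{cor.Basic}(i), we may replace $R$ by $S$.

For positive integers $\alpha$ and $\beta$ we have
\[
\fa^\beta+\fb^\alpha\subseteq(\fa+\fn^M)^\beta+(\fb+\fn^M)^\alpha\subseteq\fa^\beta+\fb^\alpha+\fn^M.
\]
So \eqref{eq.Phi} and Corollary \ref{cor.Basic}(ii) show that $\Phi_{\fa,\fb}$ is the pointwise limit of $\Phi_{\fa+\fn^M,\fb+\fn^M}$. We may therefore assume that $\fa$ and $\fb$ are $\fn$-primary. They are then extended from the polynomial ring. By Corollary \ref{cor.Basic}(i) again, the result follows from Lemma \ref{lem.Jets} and Proposition \ref{prop.Collide}.
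\end{proof}

Applying subadditivity to $(1,1)=(1,0)+(0,1)$ with $\fb=\fm^d$, we obtain
\begin{equation}\label{eq.Trunc}
\lct(\fa)\leq\lct(\fa+\fm^d)\leq\lct(\fa)+n/d.
\end{equation}

\section{The main theorem and its corollaries}

\begin{theorem}\label{thm.Main}
Let $(R,\fm)$ be an $F$-finite regular local ring of characteristic $p>0$, and let $0\ne\fa\subseteq\fm$ be an ideal. Suppose that either
\begin{itemize}
\item[(i)] a divisorial valuation $v$ computes $\lct(\fa)$, and $\fq=\{h\in R\mid v(h)>v(\fa)\}$, or
\item[(ii)] $\lct(\fa+I^d)=\lct(\fa)$ for an ideal $I\subseteq\fm$ and an integer $d\geq1$, and $\fq=I^{d+1}$.
\end{itemize}
Then $\lct(\fb)=\lct(\fa)$ for every ideal $\fb$ with $\fb+\fq=\fa+\fq$.
\end{theorem}
\begin{proof}
Write $\lambda=\lct(\fa)$. In both cases $\fq\subseteq\fm$, and there is a rational number $\beta>1$ with $\Phi_{\fa,\fq}(1,\beta)=\lambda$. In case (i), take $\beta=v(\fq)/v(\fa)$. In case (ii), take $\beta=(d+1)/d$; then $\Phi_{\fa,\fq}(1,\beta)=\lct(\fa+I^d)$. Since $\Phi_{\fa,\fq}(1,0)=\lambda$, monotonicity also gives $\Phi_{\fa,\fq}(1,1)=\lambda$.

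If a valuation $w$ satisfies $w(\fq)\geq1$, then the conditions $w(\fa)\geq1$ and $w(\fb)\geq1$ are equivalent, because $\fa+\fq=\fb+\fq$. Therefore
\[
\Phi_{\fb,\fq}(1,1)=\Phi_{\fb,\fq}(1,\beta)=\lambda.
\]
In particular $\lct(\fb)=\Phi_{\fb,\fq}(1,0)\leq\lambda$. On the other hand, Theorem \ref{thm.Convex} gives
\[
\lambda=\Phi_{\fb,\fq}(1,1)\leq\Bigl(1-\frac1\beta\Bigr)\Phi_{\fb,\fq}(1,0)+\frac1\beta\,\Phi_{\fb,\fq}(1,\beta)
=\Bigl(1-\frac1\beta\Bigr)\lct(\fb)+\frac\lambda\beta.
\]
Thus $\lct(\fb)\geq\lambda$.
\end{proof}

\begin{remark}
The exponent in (ii) cannot be lowered to $d$, as one sees from $\fa=(x^d)$, $\fb=(x^{d+1})$ and $I=(x)$ in $k[[x]]$. The hypothesis is also necessary: if the threshold is constant on an $I$-adic neighborhood of $\fa$, then $\lct(\fa+I^d)=\lct(\fa)$ for $d\gg0$.
\end{remark}

We record two more concrete forms of the theorem.

\begin{corollary}\label{cor.Kollar}
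Let $x$ be a closed point of a smooth variety $X$ over a perfect field of characteristic $p>0$, and let $0\neq f\in\fm_x$. Suppose that $\lct_x(f)$ is computed by a divisor $E$ with center $x$. If $g-f\in\fm_x^l$ and $l\cdot\ord_E(\fm_x)>\ord_E(f)$, then $\lct_x(g)=\lct_x(f)$.
\end{corollary}
\begin{proof}
We have $\ord_E(g-f)>\ord_E(f)$, so Theorem \ref{thm.Main}(i) applies in $\mathcal O_{X,x}$.
\end{proof}

\begin{corollary}
Suppose that $0\neq\fa\subseteq\fm$ and that $\lct(\fa R_\fp)>\lct(\fa)$ for every prime $\fp\neq\fm$. Then there is an integer $d$ such that $\lct(\fb)=\lct(\fa)$ whenever $\fb+\fm^d=\fa+\fm^d$.
\end{corollary}
\begin{proof}
Combine Corollary \ref{cor.Basic}(iii) with Theorem \ref{thm.Main}(ii).
\end{proof}

\section{Limits of thresholds}

We recall the construction of \cite{dFM}. Let $\fa_i\subseteq k_i[[x_1,\dots,x_n]]$ be proper ideals, with each $k_i$ algebraically closed. We write $\fm$ for the maximal ideal in each power series ring. Fix a nonprincipal ultrafilter on the indices, and say that a statement holds for \emph{most} $i$ if it holds on a member of the ultrafilter. The ultraproduct $k$ of the fields $k_i$ is algebraically closed.

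For each $d$, the ultraproduct of the subspaces $(\fa_i+\fm^d)/\fm^d$ is an ideal of $k[x]/\fm^d$. These ideals form a surjective inverse system. Their limit is a proper ideal $\fa\subseteq k[[x]]$ with the prescribed truncations.

Concretely, write $\fa+\fm^d=(f_1,\dots,f_s)+\fm^d$, with the $f_j$ polynomials of degree less than $d$. Let $T\subseteq k$ be any finitely generated subring containing their coefficients. Since $T$ is finitely presented, representatives of its generators define maps $T\to k_i$ for most $i$. For most $i$, the images of the $f_j$ together with $\fm^d$ generate $\fa_i+\fm^d$.

\subsection{Fixed characteristic}

\begin{lemma}\label{lem.Ultra}
Suppose that all $k_i$ have characteristic $p>0$. Fix $d\geq1$ and $\varepsilon>0$. Then for most $i$,
\[
\lct(\fa+\fm^d)-\varepsilon\leq\lct(\fa_i+\fm^d)\leq\lct(\fa+\fm^d).
\]
\end{lemma}
\begin{proof}
By Corollary \ref{cor.Basic}(i), we may compute in the local rings of affine space, with $p$-basis $x_1,\dots,x_n$. Put $\fc=\fa+\fm^d$ and $\fc^{(i)}=\fa_i+\fm^d$.

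For the upper bound, fix $T$ as above. For each $N$, the jets through the origin with contact order at least $N$ along $(f_1,\dots,f_s)+\fm^d$ form a closed subscheme of an affine space over $T$. It is defined by homogeneous equations for the grading in which the coefficient of $t^j$ has degree $j\geq1$. Its fiber dimension is therefore upper semicontinuous on $\Spec T$, and the point $T\subseteq k$ is generic.

So whenever $\fc^{(i)}$ is obtained by specializing along a map $T\to k_i$, its contact loci have codimension at most those of $\fc$, for all $N$ at once. Lemma \ref{lem.Jets} gives $\lct(\fc^{(i)})\leq\lct(\fc)$.

For the lower bound, use Proposition \ref{prop.Approx} to choose $e$ and a fraction $a/b\geq\lct(\fc)-\varepsilon$ with $J^b\in\overline{\fc_e^{\,a}}$. The generators of $\fc_e$ are obtained from those of $\fc$ by the substitution \eqref{eq.theta}. After clearing a denominator that is nonzero at the origin, the equation of integral dependence becomes a polynomial identity involving finitely many elements of $k$. The same identity holds over $k_i$ for most $i$, and the denominator remains nonzero at the origin. For these $i$, we have $\lct(\fc^{(i)})\geq\nu_e(\fc^{(i)})\geq a/b$.
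\end{proof}

\begin{theorem}\label{thm.Limits}
Let $p>0$ and $n\geq1$.
\begin{itemize}
\item[(i)] The set $\cT_n(p)$ is closed.
\item[(ii)] If $\lambda>0$ is the limit of a strictly decreasing sequence in $\cT_n(p)$, then $\lambda$ is the threshold of an ideal of finite colength in an $F$-finite regular local ring of characteristic $p$ and dimension at most $n-1$.
\item[(iii)] Every element of $\cT_{n-1}(p)$ is the limit of a strictly decreasing sequence in $\cT_n(p)$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\lct(\fa_i)\to\lambda$, and form $\fa\subseteq R=k[[x]]$ as above. By Lemma \ref{lem.Ultra} and \eqref{eq.Trunc}, we have $|\lct(\fa)-\lambda|\leq n/d$ for every $d$. Hence $\lct(\fa)=\lambda$, which proves (i).

Now assume that the sequence is strictly decreasing and that $\lambda>0$, so that $\fa\neq0$. For each $d$ and most $i$,
\[
\lambda<\lct(\fa_i)\leq\lct(\fa_i+\fm^d)\leq\lct(\fa+\fm^d).
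\]
By Corollary \ref{cor.Basic}(iii), there is a prime $\fp\neq\fm$ with $\lct(\fa R_\fp)=\lambda$. Choose $\fp$ minimal with this property. Applying Corollary \ref{cor.Basic}(iii) to $R_\fp$, we get $\lambda=\lct(\fa R_\fp+\fp^MR_\fp)$ for some $M$. This proves (ii).

For (iii), let $\fa$ be a proper ideal of $k[[x_1,\dots,x_{n-1}]]$, where for $n=1$ we take $\fa=0$ with threshold $0$. We claim that
\[
\lct(\fa+(x_n^d))=\lct(\fa)+1/d.
\]
This is clear for $n=1$. Otherwise, by Corollary \ref{cor.Basic}(ii), we may assume that $\fa$ has finite colength. The locus of arcs with contact order at least $N$ along $\fa+(x_n^d)$ is then the product of the corresponding locus for $\fa$ with a cylinder of codimension $\lceil N/d\rceil$. The claim follows from Lemma \ref{lem.Jets}.
\end{proof}

\subsection{Large characteristic}

In characteristic zero we use the following results from \cite{dFM}. Thresholds in $k[[x]]$ are computed on log resolutions, agree with the usual ones for polynomial ideals, and satisfy \eqref{eq.Trunc}. The set $\cT_n(0)$ consists of rational numbers. A threshold in $k[[x_1,\dots,x_n]]$ that is computed by a divisor whose center is not the closed point lies in $\cT_{n-1}(0)$. We define $\Phi$ in characteristic zero by the same formula as before, so that \eqref{eq.Phi} still holds.

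\begin{theorem}\label{thm.LargeP}
Suppose that $\lambda_i\in\cT_n(p_i)$, where the primes $p_i$ tend to infinity, and that $\lambda_i\to\lambda$. Then $\lambda\in\cT_n(0)$, and $\lambda_i\geq\lambda$ for all but finitely many $i$. If $\lambda_i\neq\lambda$ for infinitely many $i$, then $\lambda\in\cT_{n-1}(0)$.
\end{theorem}
\begin{proof}
The statement is clear for $\lambda=0$, so assume $\lambda>0$. Write $\lambda_i=\lct(\fa_i)$ and form $\fa\subseteq k[[x]]$. The field $k$ now has characteristic zero. Put $\varphi_i(\beta)=\Phi_{\fa_i,\fm}(1,\beta)$ and $\varphi(\beta)=\Phi_{\fa,\fm}(1,\beta)$.

We first claim that, for each rational $\beta>0$,
\begin{equation}\label{eq.Equal}
\varphi_i(\beta)=\varphi(\beta)\qquad\text{for most }i.
\end{equation}
Write $\beta=a/b$. By \eqref{eq.Phi}, we have $\varphi(\beta)=a\lct(\fa^a+\fm^b)$, and likewise for $\varphi_i$. The ideal $\fa^a+\fm^b$ is extended from the polynomial ring and depends only on $\fa+\fm^b$.

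Spread a log resolution of this ideal out over a finitely generated subring $T\subseteq k$. After enlarging $T$, every geometric fiber is a log resolution with the same numerical data. A log resolution computes the threshold in any characteristic \cite[Section 2.1]{Kol13}. For most $i$, the fiber over $T\to k_i$ resolves $\fa_i^a+\fm^b$. This proves \eqref{eq.Equal}.

Taking $\beta=1/d$ and using \eqref{eq.Trunc}, we find that $\lct(\fa)=\lambda$. In particular, $\lambda\in\cT_n(0)$ and $\fa\neq0$.

As in \cite{dFEM}, we now add a multiple of the maximal ideal. On a log resolution of $\fa\fm$, let $s\geq0$ be the minimum of
\[
\frac{A(\ord_E)-\lambda\ord_E(\fa)}{\ord_E(\fm)}
\]
over the prime divisors $E$ lying over the closed point, and fix an $E$ that attains it. The pair with boundary $\fa^\lambda\fm^s$ is log canonical. That is, $A(v)\geq\lambda v(\fa)+s\,v(\fm)$ for every divisorial $v$. With $\beta_0=\ord_E(\fm)/\ord_E(\fa)$, it follows that
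\[
\varphi(\beta_0)=\lambda+s\beta_0,\qquad\varphi(\beta_0/2)\geq\lambda+s\beta_0/2.
\]
By Theorem \ref{thm.Convex} and \eqref{eq.Equal}, for most $i$ we have
\[
\lambda_i=\varphi_i(0)\geq2\varphi_i(\beta_0/2)-\varphi_i(\beta_0)\geq\lambda.
\]
The same argument applies to every subsequence. Hence $\lambda_i<\lambda$ for only finitely many $i$.

Finally, pass to a subsequence with $\lambda_i\neq\lambda$ for all $i$, and repeat the construction. If $s=0$, then $\lambda\leq\lambda_i\leq\varphi_i(\beta_0)=\lambda$ for most $i$, a contradiction. So $s>0$, and no divisor over the closed point computes $\lct(\fa)$. Therefore $\lambda\in\cT_{n-1}(0)$.
\end{proof}

\begin{corollary}
For every $n\geq1$ and $\lambda>0$, there are $\varepsilon>0$ and $p_0$ such that $\cT_n(p)$ does not meet $(\lambda-\varepsilon,\lambda)$ for any prime $p>p_0$.
\end{corollary}
\begin{proof}
Otherwise there would be primes $p_i\to\infty$ and thresholds $\lambda_i\in\cT_n(p_i)$ converging to $\lambda$ from below.
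\end{proof}

\section{Further questions and remarks}\label{sec.Questions}

In a fixed characteristic, Lemma \ref{lem.Ultra} falls short of the equality \eqref{eq.Equal}. This is the first point at which the proof of Theorem \ref{thm.LargeP} breaks down.

\begin{question}\label{q.Finite}
Fix $p$, $n$ and $d$. Do the ideals of $k[[x_1,\dots,x_n]]$ that contain $\fm^d$ have only finitely many thresholds?
\end{question}

\begin{remark}
A positive answer would extend Theorem \ref{thm.Limits}(ii) to all positive accumulation points. Indeed, it would give $\lct(\fa_i+\fm^d)=\lct(\fa+\fm^d)$ for each $d$ and most $i$. If $\lct(\fa+\fm^d)=\lambda$ for some $d$, then Theorem \ref{thm.Main}(ii), applied to $\fa_i+\fm^{d+1}$, would give $\lct(\fa_i)=\lambda$ for most $i$. So for a sequence of thresholds different from $\lambda$, Corollary \ref{cor.Basic}(iii) would apply as before.
\end{remark}

In characteristic zero, thresholds are unchanged by extension of the coefficient field. This is why parts (ii) and (iii) of Theorem \ref{thm.Limits} describe the same numbers there. Inseparable extensions can change a threshold, which leaves the following question.

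\begin{question}
Does the threshold of every proper ideal in an $F$-finite regular local ring of dimension $n$ and characteristic $p$ belong to $\cT_n(p)$?
\end{question}

Finally, the proof of Proposition \ref{prop.Collide} uses a ground field.

\begin{question}
Do Theorems \ref{thm.Convex} and \ref{thm.Main} hold for excellent regular local rings of mixed characteristic?
\end{question}

\end{document}
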